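\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\Si}{\Sigma}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\inter}{int}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[The]{Remark}

\begin{document}

\title[Measuring transversal submanifolds by dilation]
{On the measure of transversal submanifolds: a proof by dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
Magnani, Tyson and Vittone proved that the intrinsic measure of a $C^1$ transversal submanifold of a Carnot group is comparable to its Carnot-Carath\'eodory Hausdorff measure. We give short proofs of this result and of the blow-up and negligibility theorems behind it. The blow-up comes from the chain rule applied to a rescaled graph. For negligibility, we bound Hausdorff measure by Riemannian area, apply the bound to a dilated copy of the submanifold, and let the dilation factor tend to infinity. No local analysis at characteristic points is needed.}
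\end{quote}

\tableofcontents

\section{Introduction}

A stratified group $\G$ carries a family of dilations, which stretch different directions at different rates, and a homogeneous distance $d$ adapted to them. The Hausdorff measure that $d$ induces on a submanifold therefore depends on the position of its tangent planes. A basic problem, raised by Gromov's dimension formula \cite[0.6.B]{Gro}, is to compare this measure with an explicit integral.

The appropriate integral was found by Magnani and Vittone \cite{MV}. Fix a dimension $p\geq1$. Each $p$-vector $\tau$ is a sum of components that are homogeneous under dilations. Let $D=D(p)$ be the largest possible degree of such a component, and let $\tau_D$ be the component of degree $D$. On a $p$-dimensional $C^1$ submanifold $\Si$, local parametrizations $\Phi$ define the Borel measure
\begin{equation}\label{mu}
\mu_\Si(E)=\int_{\Phi^{-1}(E)}\big\|(\partial_1\Phi\wedge\dots\wedge\partial_p\Phi)_D\big\|\,dt,
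\end{equation}
where the norm comes from a fixed graded left invariant Riemannian metric $g$. A point of $\Si$ is \emph{transversal} if the integrand does not vanish there, and the other points form the \emph{generalized characteristic set} $\Si_c$. The submanifold is \emph{transversal} if it has a transversal point, and then $\mu_\Si$ is its \emph{intrinsic measure}. Section~\ref{sec:prelim} gives the definitions in full.

The set $\Si_c$ is invisible to $\mu_\Si$, although it may have positive Riemannian area. That it is also invisible to the Hausdorff measure $\cH^D$ of $d$ was proved by Balogh \cite{Bal} for hypersurfaces in Heisenberg groups. Magnani \cite{Mag06,Mag08} treated non-horizontal submanifolds of all stratified groups, and Korte and Magnani \cite{KM} treated curves. The general case is the main result of Magnani, Tyson and Vittone \cite{MTV}, and the purpose of this note is to prove it more simply.

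\begin{The}[Equivalence of the measures]\label{thm:main}
There is $C=C(\G,d,g,p)$ such that, for every $p$-dimensional $C^1$ submanifold $\Si\subset\G$ and every Borel set $E\subset\Si$,
\begin{equation}\label{equiv}
C^{-1}\,\cH^D(E)\leq\mu_\Si(E)\leq C\,\cH^D(E).
\end{equation}
In particular, a transversal submanifold has Hausdorff dimension $D$.
\end{The}

As in \cite{MTV}, this rests on two theorems, numbered 1.1 and 1.2 there, and we prove both. In the first, $\B$ is the open unit ball of $d$ and $\cH^p_{|\cdot|}$ is Euclidean area. We let $\tilde g$ be any Riemannian metric on $\G$, with surface measure $\tilde\mu$ and unit tangent $p$-vector $\tau_{\Si,\tilde g}$ on $\Si$.

\begin{The}[Blow-up theorem]\label{thm:blow}
Let $x$ be a transversal point of a $p$-dimensional $C^1$ submanifold $\Si$, and put $\Si_r=\delta_{1/r}(x^{-1}\Si)$. The $p$-vector $(\tau_{\Si,\tilde g}(x))_D$, left translated to the origin, is simple. Its $p$-plane $\Pi=\Pi_\Si(x)$ is a normal homogeneous subgroup of Hausdorff dimension $D$. As $r\to0^+$, the following hold.
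\begin{enumerate}
\item[(i)] For every compact neighbourhood $F$ of $0$,
\[
\sup_{y\in F\cap\Si_r}d(y,\Pi)+\sup_{y\in F\cap\Pi}d(y,\Si_r)\longrightarrow0.
\]
\item[(ii)] If moreover $\Pi\cap\inter F$ is dense in $\Pi\cap F$, then $F\cap\Si_r\to F\cap\Pi$ in the Hausdorff distance.
\item[(iii)] We have
\[
\frac{\tilde\mu(\Si\cap B(x,r))}{r^D}\longrightarrow
\frac{\cH^p_{|\cdot|}(\Pi\cap\B)}{\|(\tau_{\Si,\tilde g}(x))_D\|}.
\]
\end{enumerate}
\end{The}

The number $\cH^p_{|\cdot|}(\Pi\cap\B)$ is the \emph{metric factor} $\theta^d_g$ of \cite{MTV}. The condition in (ii) holds for closed metric balls centred at $0$ and for all convex $F$. It is omitted in the arXiv version of \cite{MTV}, but without it (ii) is false even in the Euclidean plane, see Remark~\ref{rem:F}.

The proof in \cite{MTV} puts the tangent plane in a normal form, introduces a weighted reparametrization, and estimates its components through the coefficients of the left invariant vector fields. Magnani \cite{Mag19} later simplified and extended the argument, keeping the normal form and the reparametrization. We retain from \cite{MTV} the representation of $\Si$ as a graph and the final change of variables. The other steps are replaced by the identity \eqref{chain}.

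The main simplification concerns the second theorem, which we obtain directly as an inequality.

\begin{The}[Negligibility theorem]\label{thm:negl}
There is $C=C(\G,d,g,p)$ such that $\cH^D(E)\leq C\mu_\Si(E)$ for every Borel subset $E$ of a $p$-dimensional $C^1$ submanifold $\Si$. In particular, $\cH^D(\Si_c)=0$.
\end{The}

In \cite{MTV} the set $\Si_c$ is split in two, according to how the tangent plane degenerates. Each part receives its own covering lemma, adapted to the tangent plane, and its own choice of scales. We know of no other proof in this generality: the area formula for transversal submanifolds in \cite{Mag19} quotes the result from \cite{MTV}, and the recent paper \cite{CEM} in turn quotes \cite{Mag19} for that case.

Our proof is the following. Let $\cH^p_g$ be the Hausdorff measure of $g$. A volume count gives $\cH^D\leq C\,\cH^p_g$ on arbitrary sets. Both measures are left invariant, so one constant works on the whole group, and we may apply the inequality to $\delta_RE$:
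\begin{equation}\label{idea}
\cH^D(E)=R^{-D}\cH^D(\delta_RE)\leq C\,R^{-D}\cH^p_g(\delta_RE)\xrightarrow[R\to\infty]{}C\,\mu_\Si(E).
\end{equation}
Both ingredients are known. The inequality is a left invariant form of the comparison estimate of Balogh, Tyson and Warhurst \cite[Proposition 3.1]{BTW}, which goes back to \cite{BRSC} in the Heisenberg group. In \cite{MTV} that estimate serves only to discard sets of zero or small Euclidean area. The description of $\mu_\Si$ as a limit of rescaled Riemannian areas can be found in Citti, Giovannardi and Ritor\'e \cite[Section 3]{CGR}. Rescaling an inequality to remove its lower order terms is also a familiar device in analysis. Our contribution is the observation that these combine to give negligibility. We prove both ingredients below, and use no result of \cite{MTV} or \cite{BTW}.

The extension to Lipschitz submanifolds is given in Theorem~\ref{thm:lip}. We do not discuss the supplementary dimension estimates for $C^{1,\lambda}$ submanifolds in \cite[Section 5]{MTV}.

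\section{Notation and preliminary facts}\label{sec:prelim}

\subsection{Stratified groups in coordinates}
The facts in this subsection are standard, see \cite{FS}. The group $\G$ is connected and simply connected, and its Lie algebra $\cG=V_1\oplus\dots\oplus V_\iota$ satisfies $[V_1,V_k]=V_{k+1}$, with $V_{\iota+1}=\{0\}$. The left invariant metric $g$ is \emph{graded}, which means that the layers $V_k$ are mutually orthogonal. Fix an orthonormal basis $X_1,\dots,X_n$ with $X_i\in V_{d_i}$ and $d_1\leq\dots\leq d_n$. Exponential coordinates identify both $\G$ and $\cG$ with $\R^n$, whose Euclidean norm is $|\cdot|$.

In these coordinates the product is polynomial, the unit is $0$, and $X_i(0)=e_i$. Subalgebras are subgroups, and ideals are normal subgroups. Lebesgue measure on any subalgebra, including $\cL^n$ on $\G$, is a Haar measure. The \emph{dilations}
\[
\delta_r(x)=(r^{d_1}x_1,\dots,r^{d_n}x_n),\qquad r>0,
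\]
are automorphisms, and $(\delta_r)_*X_i=r^{d_i}X_i$. A subgroup is \emph{homogeneous} if dilations preserve it.

\subsection{Distances and measures}
We fix a \emph{homogeneous distance}, that is, a continuous left invariant distance $d$ with $d(\delta_rx,\delta_ry)=r\,d(x,y)$. Its open balls are $B(x,r)=x\cdot\delta_r\B$, where $\B=B(0,1)$ is a bounded open subset of $\R^n$. Thus
\begin{equation}\label{vol}
\cL^n(B(x,r))=r^Q\cL^n(\B),\qquad Q=d_1+\dots+d_n.
\end{equation}
Let $\cH^q_\ep(E)$ be the infimum of $\sum_j(\diam_dS_j)^q$ over countable coverings of $E$ by sets with $\diam_dS_j\leq\ep$, and let $\cH^q=\lim_{\ep\to0}\cH^q_\ep$. Then $\cH^q(\delta_RE)=R^q\cH^q(E)$.

The Riemannian distance $\rho$ of $g$ is left invariant and has compact closed balls. On compact sets it is bi-Lipschitz equivalent to the Euclidean distance. We denote by $\cH^p_g$ its $p$-dimensional Hausdorff measure, with the usual normalization. For an injective locally Lipschitz map $\Phi$ from an open set $U\subset\R^p$ to $\R^n$, write $\xi_\Phi=\partial_1\Phi\wedge\dots\wedge\partial_p\Phi$. The classical area formula \cite[3.2.5, 3.2.46]{Fed} states that
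\begin{equation}\label{area}
\cH^p_g(\Phi(Z))=\int_Z\|\xi_\Phi\|\,dt\qquad\text{for Borel sets }Z\subset U,
\end{equation}
where $\|\cdot\|$ is the norm that $g$ induces on $p$-vectors.

\subsection{Degrees and transversality}
Fix $1\leq p\leq n$. For $\alpha=\{\alpha_1<\dots<\alpha_p\}\subset\{1,\dots,n\}$ put
\[
X_\alpha=X_{\alpha_1}\wedge\dots\wedge X_{\alpha_p},\qquad d(\alpha)=\sum_{j\in\alpha}d_j,
\]
and set $D=\max_\alpha d(\alpha)$ and $\ell=d_{n-p+1}$. The maximum is attained exactly when $\alpha$ selects $p$ largest degrees. Hence
\begin{equation}\label{order}
d(\alpha)=D\quad\Longrightarrow\quad d_j\geq\ell\ \text{ for }j\in\alpha,\qquad d_i\leq\ell\ \text{ for }i\notin\alpha.
\end{equation}
Summing separately over such an $\alpha$ and over its complement gives
\begin{equation}\label{sum}
\sum_{i=1}^n\min\{d_i,\ell\}=\ell p+Q-D.
\end{equation}

For a $p$-vector $\tau=\sum_\alpha c_\alpha X_\alpha(x)$ we define $\tau_D=\sum_{d(\alpha)=D}c_\alpha X_\alpha(x)$. This operation commutes with left translations. Dilations act by
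\begin{equation}\label{scale}
R^{-D}(\delta_R)_*\tau=\sum_\alpha R^{d(\alpha)-D}c_\alpha X_\alpha(\delta_Rx).
\end{equation}
The $X_\alpha$ are orthonormal and no exponent is positive, so
\begin{equation}\label{limit}
R^{-D}\|(\delta_R)_*\tau\|\ \searrow\ \|\tau_D\|\qquad\text{as }R\nearrow\infty.
\end{equation}

All submanifolds are embedded. In terms of any Riemannian metric $\tilde g$, definition \eqref{mu} reads
\begin{equation}\label{dens}
d\mu_\Si=\|(\tau_{\Si,\tilde g})_D\|\,d\tilde\mu.
\end{equation}
When $\Si$ is $C^1$ this density is continuous, and $\Si_c$ is its zero set. We regard $\mu_\Si$ as a measure on $\G$ concentrated on $\Si$.

\section{The blow-up at a transversal point}

At a transversal point, $\Si$ is a graph over $p$ coordinates of highest degree. The blow-up cannot increase the slope of such a graph, and this is why $C^1$ regularity suffices.

\begin{proof}[Proof of Theorem~\ref{thm:blow}]
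\emph{Step 1: the rescaled graphs.}
By transversality, the tangent $p$-vector of $x^{-1}\Si$ at $0$ has a nonzero coefficient $c_\alpha$ with $d(\alpha)=D$. Equivalently, the orthogonal projection $\pi$ onto $V=\spn\{e_j:j\in\alpha\}$ is injective on the tangent plane. By the inverse function theorem, in a neighbourhood of $0$ the set $x^{-1}\Si$ coincides with the image of
\[
\gamma(t)=t+f(t),
\]
where $f$ is a $C^1$ map from a neighbourhood of $0$ in $V$ to $V^\perp$, with $f(0)=0$. Put
\[
f_r=\delta_{1/r}\circ f\circ\delta_r,\qquad \gamma_r(t)=\delta_{1/r}\gamma(\delta_rt)=t+f_r(t).
\]
These maps are defined on any given bounded subset of $V$ once $r$ is small, and
\begin{equation}\label{chain}
\partial_j(f_r)_i(t)=r^{d_j-d_i}\,\partial_jf_i(\delta_rt),\qquad j\in\alpha,\ i\notin\alpha.
\end{equation}
By \eqref{order} the exponents are nonnegative. So the differential of $f_r$ converges, uniformly on bounded sets, to the linear map $L:V\to V^\perp$ with entries
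\[
L_{ij}=\partial_jf_i(0)\ \text{ if }d_i=d_j=\ell,\qquad L_{ij}=0\ \text{ otherwise}.
\]
Since $f_r(0)=0$, the maps $\gamma_r$ converge in $C^1$ on bounded sets to $A(t)=t+Lt$. We define $\Pi=A(V)$.

\emph{Step 2: the limit plane.}
Let $\xi=\xi_\gamma(0)$. Then $\xi_{\gamma_r}(0)=r^D(\delta_{1/r})_*\xi$. Letting $r\to0$ and using \eqref{scale} at the origin, we get $\bigwedge_{j\in\alpha}Ae_j=\xi_D$. Thus $\xi_D$ is simple, its plane is $\Pi$, and $\|\xi_D\|$ is the Jacobian of $A$.

Write $W_k=\spn\{e_i:d_i\geq k\}$. From \eqref{order} and the form of $L$ we have $W_{\ell+1}\subset\Pi\subset W_\ell$. As $[\cG,W_\ell]\subset W_{\ell+1}$, the plane $\Pi$ is an ideal, hence a normal subgroup. It is homogeneous because $A$ commutes with dilations. The determinant of $\delta_r$ is $r^D$ on $V$, and therefore also on $\Pi$. So the Haar measure of $\Pi$ satisfies
\begin{equation}\label{ahlfors}
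\cH^p_{|\cdot|}(\Pi\cap B(y,r))=r^D\,\cH^p_{|\cdot|}(\Pi\cap\B),\qquad y\in\Pi,\ r>0.
\end{equation}
Thus $\Pi$ is Ahlfors $D$-regular, and has Hausdorff dimension $D$.

\emph{Step 3: convergence of the sets.}
Let $F$ be a compact neighbourhood of $0$ and let $K=\pi(F)$. For small $r$, the set $\delta_rF$ lies in the neighbourhood chosen in Step 1, and so
\begin{equation}\label{window}
F\cap\Si_r=F\cap\gamma_r(K),\qquad F\cap\Pi=F\cap A(K).
\end{equation}
Since $\gamma_r\to A$ uniformly on $K$, this proves (i).

Fix $\ep>0$. By (i) and the compactness of $F$, the set $F\cap\Si_r$ eventually lies within $\ep$ of $F\cap\Pi$. Under the assumption of (ii), $F\cap\Pi$ has a finite $\ep$-net of points $A(t_k)\in\inter F$. The points $\gamma_r(t_k)$ tend to $A(t_k)$, so they eventually belong to $F\cap\Si_r$. This proves (ii).

\emph{Step 4: the density.}
Let $\Phi(t)=x\cdot\gamma(t)$ and let $J=\|\xi_\Phi\|_{\tilde g}$, a continuous function. Take $F=\overline\B$ in \eqref{window}. Since $\Phi(\delta_rt)\in B(x,r)$ exactly when $\gamma_r(t)\in\B$, the substitution $t\mapsto\delta_rt$ gives
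\[
\frac{\tilde\mu(\Si\cap B(x,r))}{r^D}=\int_K\mathbf 1_\B(\gamma_r(t))\,J(\delta_rt)\,dt.
\]
The integrand tends to $\mathbf 1_\B(A(t))J(0)$ whenever $d(0,A(t))\neq1$. This holds for almost every $t$, because \eqref{ahlfors} is continuous in $r$. By bounded convergence the integral tends to
\[
J(0)\,\cL^p(A^{-1}(\B))=\frac{J(0)}{\|\xi_D\|}\,\cH^p_{|\cdot|}(\Pi\cap\B).
\]
Finally, $\tau_{\Si,\tilde g}(x)$ is the left translate of $\pm\xi/J(0)$. Hence $\|(\tau_{\Si,\tilde g}(x))_D\|=\|\xi_D\|/J(0)$, and (iii) follows.
\end{proof}

\begin{rem}\label{rem:F}
The plane $\Pi$ is invariant under dilations and under scalar multiplication. So the condition in (ii) holds if $\delta_sF\subset\inter F$ for $0<s<1$, and also if $F$ is convex. It cannot be dropped. In the Euclidean plane take $\Si=\{(t,t^2):t\in\R\}$ and $x=0$, and let $F$ be the closed unit disc together with the point $(2,0)$. This point belongs to $F\cap\Pi$, whereas $\Si_r=\{(t,rt^2):t\in\R\}$ meets $F$ only in the disc.
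\end{rem}

\section{Negligibility and equivalence of the measures}

In this section $C$ denotes constants that depend only on $\G$, $d$, $g$ and $p$. We start with the left invariant form of the estimate of \cite{BTW}. It involves no submanifold.

\begin{Lem}\label{lem:comp}
For every set $E\subset\G$ we have $\cH^D(E)\leq C\,\cH^p_g(E)$.
\end{Lem}

\begin{proof}
Let $S$ be a set with $\diam_\rho S=r^\ell$, where $0<r\leq\ep\leq1$. We claim that
\begin{equation}\label{one}
\cH^D_{4\ep}(S)\leq C\,(\diam_\rho S)^p.
\end{equation}
Both sides are left invariant, so we may assume $0\in S$. Then $|y|\leq Cr^\ell$ for all $y\in S$. The product is Lipschitz on bounded sets, so for $y\in S$ and $z\in B(0,r)$ we have
\[
|y\cdot z-z|=|y\cdot z-0\cdot z|\leq Cr^\ell\qquad\text{and}\qquad |z_i|\leq Cr^{d_i}.
\]
Hence all the balls $B(y,r)$ with $y\in S$ lie in the box
\[
\{w\in\R^n:\ |w_i|\leq Cr^{\min\{d_i,\ell\}}\text{ for }i=1,\dots,n\},
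\]
whose volume is $Cr^{\ell p+Q-D}$ by \eqref{sum}. By \eqref{vol}, a disjoint family of these balls has at most $Cr^{\ell p-D}$ members. If the family is maximal, the concentric balls of radius $2r$ cover $S$. Therefore $\cH^D_{4\ep}(S)\leq Cr^{\ell p-D}(4r)^D$, which gives \eqref{one}.

Inequality \eqref{one} is trivial when $S$ is a point. Summing it over a countable covering of $E$ by sets of $\rho$-diameter at most $\ep^\ell$, and taking the infimum over such coverings, we get $\cH^D_{4\ep}(E)\leq C\,\cH^p_g(E)$. Now let $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negl}]
By countable additivity we may assume that $E=\Phi(Z)$, where $\Phi:U\to\Si$ is a local parametrization and $Z$ is a Borel set with compact closure in $U$. Apply Lemma~\ref{lem:comp} to $\delta_RE$, and then \eqref{area} to $\delta_R\circ\Phi$:
\[
\cH^D(E)=R^{-D}\cH^D(\delta_RE)\leq CR^{-D}\cH^p_g(\delta_RE)=C\int_ZR^{-D}\|(\delta_R)_*\xi_\Phi\|\,dt.
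\]
By \eqref{limit}, for $R\geq1$ the integrand is at most $\|\xi_\Phi\|$, which is bounded on $Z$, and it tends to $\|(\xi_\Phi)_D\|$ as $R\to\infty$. Hence $\cH^D(E)\leq C\mu_\Si(E)$. The last assertion follows because $\mu_\Si(\Si_c)=0$.
\end{proof}

The opposite inequality follows from the blow-up by the usual density argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality in \eqref{equiv} is Theorem~\ref{thm:negl}. Since $\B$ is bounded, there is $M=M(\G,d,g,p)$ with $\cH^p_{|\cdot|}(P\cap\B)<M$ for all $p$-planes $P$. The density in \eqref{dens} is continuous, so Theorem~\ref{thm:blow}(iii) gives
\[
\lim_{r\to0^+}r^{-D}\mu_\Si(B(x,r))=\cH^p_{|\cdot|}(\Pi_\Si(x)\cap\B)<M\qquad\text{for }x\in\Si\setminus\Si_c.
\]
Consequently the sets
\[
E_k=\{x\in E\setminus\Si_c:\ \mu_\Si(B(x,r))\leq Mr^D\text{ for all }0<r<1/k\}
\]
increase to $E\setminus\Si_c$. They are Borel, since $x\mapsto\mu_\Si(B(x,r))$ is lower semicontinuous.

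Let $S$ be a closed set with $\diam_dS<1/k$ that contains a point $x\in E_k$. Then $S\subset B(x,r)$ for all $r>\diam_dS$, so $\mu_\Si(S)\leq M(\diam_dS)^D$. Summing over coverings of $E_k$ gives $\mu_\Si(E_k)\leq M\cH^D(E)$. Letting $k\to\infty$ and recalling that $\mu_\Si(\Si_c)=0$, we obtain $\mu_\Si(E)\leq M\cH^D(E)$.

If $\Si$ is transversal, then $\mu_\Si$ is nonzero and $\sigma$-finite. By \eqref{equiv} the same is true of $\cH^D$ on $\Si$, so $\Si$ has Hausdorff dimension $D$.
\end{proof}

We conclude with Lipschitz submanifolds, that is, sets which are locally graphs of Euclidean Lipschitz maps. For these, \eqref{mu} makes sense by Rademacher's theorem. Following \cite{MTV}, let $\Si_*$ be the set where the Euclidean tangent cone is not a $p$-plane. Let $\Si_c$ be the set of the remaining points whose tangent $p$-vector $\tau$ has $\tau_D=0$.

\begin{The}\label{thm:lip}
Every $p$-dimensional Lipschitz submanifold $\Si\subset\G$ satisfies \eqref{equiv}, and $\cH^D(\Si_*\cup\Si_c)=0$.
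\end{The}

\begin{proof}
We may assume that $\Si=\Phi(U)$, where $\Phi$ is the graph map of a Lipschitz function $f$. The proof of Theorem~\ref{thm:negl} applies unchanged and gives the first inequality in \eqref{equiv}. Let $Z$ be the Borel set where either $\Phi$ is not differentiable or $(\xi_\Phi)_D=0$. Then $\Phi(Z)$ contains $\Si_*\cup\Si_c$ and is $\mu_\Si$-null, hence $\cH^D$-null.

A Lipschitz function agrees with a $C^1$ function outside a set of arbitrarily small measure \cite[3.1.16]{Fed}, and their differentials agree almost everywhere on the coincidence set. So, up to a Lebesgue null set, $U$ is a countable disjoint union of Borel sets $Z_k$ on which $f$ and its differential agree with those of a $C^1$ function $f_k$. On $\Phi(Z_k)$ the measure $\mu_\Si$ equals the measure \eqref{mu} of the graph of $f_k$. Theorem~\ref{thm:main} gives $\mu_\Si(E\cap\Phi(Z_k))\leq C\,\cH^D(E\cap\Phi(Z_k))$, and we sum over $k$.
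\end{proof}

\begin{rem}
Consider a surface in the first Heisenberg group, so that $(d_1,d_2,d_3)=(1,1,2)$ and $D=3$. Write its $g$-unit tangent $2$-vector as $a\,X_1\wedge X_2+b\,X_1\wedge X_3+c\,X_2\wedge X_3$. Then \eqref{idea} reads
\[
\cH^3(E)\leq C\int_E\sqrt{R^{-2}a^2+b^2+c^2}\;d\cH^2_g\qquad\text{for all }R>0.
\]
On the characteristic set $b=c=0$, and letting $R\to\infty$ gives Balogh's theorem \cite{Bal} in this group. It matters here that the area is left invariant. The Euclidean comparison estimate has a constant that depends on a bounded set containing $E$, and the sets $\delta_RE$ do not stay bounded.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bal} Z.~M.~Balogh, \emph{Size of characteristic sets and functions with prescribed gradient}, J. Reine Angew. Math. \textbf{564} (2003), 63--83.

\bibitem{BRSC} Z.~M.~Balogh, M.~Rickly, F.~Serra Cassano, \emph{Comparison of Hausdorff measures with respect to the Euclidean and the Heisenberg metric}, Publ. Mat. \textbf{47} (2003), 237--259.

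\bibitem{BTW} Z.~M.~Balogh, J.~T.~Tyson, B.~Warhurst, \emph{Sub-Riemannian vs.\ Euclidean dimension comparison and fractal geometry on Carnot groups}, Adv. Math. \textbf{220} (2009), 560--619.

\bibitem{CGR} G.~Citti, G.~Giovannardi, M.~Ritor\'e, \emph{Variational formulas for submanifolds of fixed degree}, Calc. Var. Partial Differential Equations \textbf{60} (2021); arXiv:1905.05131.

\bibitem{CEM} F.~Corni, F.~Essebei, V.~Magnani, \emph{A minimal regularity for the area formula in the Engel group}, arXiv:2602.00346 (2026).

\bibitem{Fed} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{FS} G.~B.~Folland, E.~M.~Stein, \emph{Hardy Spaces on Homogeneous Groups}, Princeton University Press, 1982.

\bibitem{Gro} M.~Gromov, \emph{Carnot-Carath\'eodory spaces seen from within}, in Sub-Riemannian Geometry, Progr. Math. \textbf{144}, Birkh\"auser, 1996, 79--323.

\bibitem{KM} R.~Korte, V.~Magnani, \emph{Measure of curves in graded groups}, Illinois J. Math. \textbf{56} (2012); arXiv:1009.5304.

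\bibitem{Mag06} V.~Magnani, \emph{Characteristic points, rectifiability and perimeter measure on stratified groups}, J. Eur. Math. Soc. \textbf{8} (2006), 585--609.

\bibitem{Mag08} V.~Magnani, \emph{Non-horizontal submanifolds and coarea formula}, J. Anal. Math. \textbf{106} (2008), 95--127.

\bibitem{Mag19} V.~Magnani, \emph{Towards a theory of area in homogeneous groups}, Calc. Var. Partial Differential Equations \textbf{58} (2019); arXiv:1810.08094.

\bibitem{MTV} V.~Magnani, J.~T.~Tyson, D.~Vittone, \emph{On transversal submanifolds and their measure}, J. Anal. Math. \textbf{125} (2015), 319--351; arXiv:1211.6607.

\bibitem{MV} V.~Magnani, D.~Vittone, \emph{An intrinsic measure for submanifolds in stratified groups}, J. Reine Angew. Math. \textbf{619} (2008), 203--232.

\end{thebibliography}

\end{document}
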